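# Explicit protrusion replacement by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnero, Paul, Sau, and Thilikos [SIAM J. Discrete Math. 2015] proved that suitable dynamic programming tables yield a linear-time protrusion replacer, with an explicit size bound, on graphs that exclude a fixed (topological) minor. Their proof bounds the size of optimal representatives by a pumping argument, generates all graphs up to that size, and reduces the protrusion against this list. We give a simpler proof, with the same hypotheses and running time and a slightly smaller bound. A recursion on the tree decomposition keeps some of the small graphs that it has already built, and one induction gives the algorithm, the size bound, and the fact that the parameter does not increase.

**Keywords:** parameterized complexity, kernelization, protrusion replacement, dynamic programming, treewidth.

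## 1 Introduction

**Motivation.** A protrusion is a part of a graph that has small treewidth and meets the rest of the graph in few vertices. Exchanging protrusions for equivalent graphs of constant size is the basic step of the kernelization meta-theorems for graphs of bounded genus [5], minor-free graphs [8], and topological-minor-free graphs [12]. The technique goes back to work on graph reduction [1, 6, 7]. In general it shows only that a replacement algorithm exists, since the algorithm needs a list of representatives that the proof does not supply.

Garnero, Paul, Sau, and Thilikos [9] made this step constructive. They describe the tables of a dynamic program by an *encoder*, and call two graphs equivalent when their tables differ by an additive constant and they behave alike with respect to the excluded graph. Suppose that this equivalence is compatible with replacement, and let $r$ be their explicit bound on its number of classes. Their main theorem [9, Theorem 1] replaces a $t$-protrusion, in linear time, by one with at most $2^{r+1}t$ vertices, without increasing the parameter. It underlies their explicit linear kernels for domination, scattering, and minor-deletion problems.

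The proof in [9] has three stages. The first shows that each class has a *progressive* representative, one whose use never increases the parameter. The second bounds the size of a smallest such representative by pumping in a nice tree decomposition. The third generates a repository of all candidates up to that size and uses it to reduce the input. The same scheme is used for packing problems in [10]. The recent computable replacer of Sharma and Włodarczyk [14] also follows the proof of [9], and Bertram, Haun, Jensen, and Korhonen [3] rely on [9, 10] to make their dynamic kernels constructive.

**Results and techniques.** We prove the theorem of [9], stated below as Theorem 1, with the bound $(2^r-1)t$. The three stages are replaced by one short recursion. It needs no repository and no prior bound on the size of representatives, and it never searches for a progressive one. There are two ideas.

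The first controls the size. Each node of a binary tree decomposition passes to its parent a set of pairwise inequivalent graphs, which we call a *catalogue*. One of them is equivalent to the graph below the node. The parent glues these stand-ins to its own bag, takes the larger of its children's catalogues, and adds the glued graph if its class is missing there. Thus the size bound doubles only when the catalogue grows, and a catalogue has at most $r$ members.

The second controls the parameter. The *excess* of a graph is the amount by which its table lies above the lowest table in its class. A part of a graph never has more excess than the whole. Hence every graph that the recursion builds has at most the excess of the input, and any of them may be used as the replacement if it lies in the right class. The excess appears only in the analysis.

The framework and the count of classes are those of [9]. Our excess inequality is a quantitative form of a claim in the proof of [9, Lemma 3], namely that the rooted parts of a progressive representative are progressive. Building a witness for a new state out of earlier witnesses is familiar from the emptiness test for tree automata [15]. To handle the excluded graph we use test sets in the sense of Fellows and Langston [7], through an argument akin to the folios of Robertson and Seymour [13]. This replaces the appeal to logic in [9]. What is new, to our knowledge, is the catalogue invariant, which makes a separate study of representatives unnecessary. The only substantial result that we quote is Bodlaender's treewidth algorithm, which [9] also uses.

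**Organization of the paper.** Section 2 fixes the notation. Section 3 recalls the hypotheses of the theorem and proves it. Section 4 lists two questions. Results of [9] are numbered as in its arXiv version.

## 2 Preliminaries

**Graphs and minors.** Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A graph $H$ is a *minor* of $G$ if $G$ has disjoint connected vertex sets, one *branch set* for each vertex of $H$, such that the sets of adjacent vertices are joined by an edge. It is a *topological minor* of $G$ if $G$ has a subdivision of $H$ as a subgraph. The vertices of the subdivision that come from $H$ are its *branch vertices*.

Throughout, $H$ is a fixed graph with $h$ vertices, and $\mathcal G$ is either the class of $H$-minor-free graphs or the class of $H$-topological-minor-free graphs. So $\mathcal G$ is closed under minors or topological minors, respectively, and in particular under subgraphs.

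**Parameterized problems and treewidth.** A parameterized problem $\Pi$ on $\mathcal G$ is a set of pairs $(G,k)$ with $G\in\mathcal G$ and $k\in\mathbb Z$. It is *vertex-certifiable* if there is a language $L_\Pi$ such that $(G,k)\in\Pi$ exactly when some $S\subseteq V(G)$ satisfies $(G,S)\in L_\Pi$ and $|S|\le k$. For a maximization problem the last condition is $|S|\ge k$.

A *tree decomposition* of $G$ is a tree whose nodes carry vertex sets, called *bags*, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its *width* is the largest bag size minus one. Every clique of $G$ lies in a bag. If the decomposition $T$ is rooted, $T_y$ denotes the part formed by the node $y$ and its descendants.

**Proposition 1 (Bodlaender [4]).** *For each fixed $w$, given an $n$-vertex graph of treewidth at most $w$, a tree decomposition of width at most $w$ can be computed in time $O(n)$.*

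**Boundaried graphs and replacement.** A *$t$-boundaried graph* is a graph $X$ with a *boundary* $\partial X\subseteq V(X)$, whose vertices carry distinct labels from $\{1,\dots,t\}$. The set of labels used is $\Lambda(X)$, and the vertices outside $\partial X$ are *interior*. An ordinary graph has empty boundary. The graph $X\oplus K$ is obtained from disjoint copies of $X$ and $K$ by identifying equally labeled vertices and merging parallel edges.

Let $\mathcal B_t$ be the class of $t$-boundaried graphs. Let $\mathcal F_t$ consist of those having a rooted tree decomposition of width at most $t-1$ whose root bag contains the boundary.

**Definition 1 (Pieces and replacement).** A *piece* of $X\in\mathcal B_t$ is an induced subgraph $Z$ of $X$, equipped with a labeled boundary so that $Z\in\mathcal B_t$, such that no interior vertex of $Z$ belongs to $\partial X$ or has a neighbor outside $Z$. If $\Lambda(W)=\Lambda(Z)$, then
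$$X[Z\leftarrow W]:=\bigl(X-(V(Z)\setminus\partial Z)\bigr)\oplus W,$$
where the gluing is along $\partial Z$ and the result keeps the boundary of $X$.

As in [9], a replacement keeps the edges of $X$ inside $\partial Z$.

**Protrusions and protrusion decompositions.** A *$t$-protrusion* of a graph $G$ is a piece of $G$ that belongs to $\mathcal F_t$. This is the convention under which the theorem is proved in [9]; see the footnote preceding Lemma 4 there. A piece of treewidth at most $t-1$ whose boundary need not lie in one bag is a $2t$-protrusion, since its boundary can be added to every bag.

An *$(\alpha,t)$-protrusion decomposition* of $G$ is a partition $Y_0,Y_1,\dots,Y_\ell$ of $V(G)$ with $\max\{\ell,|Y_0|\}\le\alpha$ and the following property. For each $i\ge1$, we have $N(Y_i)\subseteq Y_0$, and $Y_i\cup N(Y_i)$ induces a $t$-protrusion whose boundary consists of its vertices with a neighbor outside it.

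## 3 An explicit protrusion replacer

Subsection 3.1 recalls encoders. Subsection 3.2 recalls the equivalence relation and proves the two facts that we need about it. Subsection 3.3 contains the recursion and the theorem. We fix a vertex-certifiable problem $\Pi$, an integer $t$, and a function $g:\mathbb N\to\mathbb N$. Minimization and maximization are treated together.

### 3.1 Encoders

**Definition 2 (Encoder [9]).** An *encoder* $\mathcal E=(\mathcal C,L_{\mathcal C})$ provides, for each finite label set $I$, a finite set $\mathcal C(I)$ of *encodings*. It also provides a decidable language $L_{\mathcal C}$ of triples $(X,S,R)$, where $X$ is a boundaried graph, $S\subseteq V(X)$, and $R\in\mathcal C(\Lambda(X))$. It is a *$\Pi$-encoder* if $\mathcal C(\emptyset)$ has a single element $R_\emptyset$ and, for graphs $G$ with empty boundary,
$$(G,S,R_\emptyset)\in L_{\mathcal C}\iff(G,S)\in L_\Pi .$$

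Fix a $\Pi$-encoder $\mathcal E$, and let $s$ be the maximum of $|\mathcal C(I)|$ over all $I\subseteq\{1,\dots,t\}$.

The *table* $f_X$ of $X\in\mathcal B_t$ has one entry for each $R\in\mathcal C(\Lambda(X))$. To obtain it, first record the best size of a set $S$ with $(X,S,R)\in L_{\mathcal C}$, or the symbol $\infty$ if there is no such set. Here "best" means smallest for minimization and largest for maximization. Then change to $\infty$ each entry that differs from the best finite entry by more than $g(t)$. This is the function $f_X^{\mathcal E,g}$ of [9]. Adding an integer to $\infty$ leaves it unchanged.

Let $\mu(X)$ be the smallest finite entry of $f_X$, or $0$ if there is none. Then $\mu(X)$ is a nonnegative integer, and the *normalized table* $f_X-\mu(X)$ has its entries in $\{0,\dots,g(t),\infty\}$. If $G$ has empty boundary, the only entry of $f_G$ is the optimum of $\Pi$ on $G$, or $\infty$ if $G$ has no solution.

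*Running example.* For Dominating Set, an encoding requires each boundary vertex to be in $S$, to be dominated, or to be unconstrained. Every interior vertex must be dominated. Take $t=g(t)=2$, and let $P_n$ be the $n$-vertex path whose boundary is one endpoint, labeled $1$. The tables of $P_2,P_3,P_4,P_5$ are $(1,1,1)$, $(2,1,1)$, $(2,2,1)$, $(2,2,2)$. ◇

### 3.2 The equivalence relation and the excess

For $X,X'\in\mathcal B_t\cap\mathcal G$, write $X\sim_{\mathcal G,t}X'$ if
$$X\oplus K\in\mathcal G\iff X'\oplus K\in\mathcal G\qquad\text{for all }K\in\mathcal B_t .$$
Let $r_{\mathcal G,t}$ be the number of classes of this relation.

**Definition 3 (Equivalence and DP-friendliness [9]).** Graphs $X,X'\in\mathcal B_t\cap\mathcal G$ are *equivalent*, written $X\sim X'$, if they have the same label set and the same normalized table, and $X\sim_{\mathcal G,t}X'$. The relation $\sim$ is *DP-friendly* if, for every $X\in\mathcal B_t\cap\mathcal G$, every piece $Z$ of $X$, and every $W\sim Z$,
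$$X[Z\leftarrow W]\sim X\qquad\text{and}\qquad \mu(X[Z\leftarrow W])=\mu(X)-\mu(Z)+\mu(W).\tag{1}$$

The relation $\sim$ is the relation $\sim^*_{\mathcal E,g,t,\mathcal G}$ of [9]. The transposition constant of two equivalent graphs, written $\Delta_{\mathcal E,g,t}(X,X')$ there, equals $\mu(X)-\mu(X')$, including when no entry is finite. So (1) consists of the two conditions of [9, Definition 11].

**Lemma 1.** *The relation $\sim$ is decidable, $\mu$ is computable, and $\sim$ has at most*
$$r:=2^t\,(g(t)+2)^s\,r_{\mathcal G,t}$$
*classes. Moreover, $r_{\mathcal G,t}\le 2^{2^{(t+h)^2}}$.*

**Proof.** A class is determined by a label set, a normalized table, and a class of $\sim_{\mathcal G,t}$. This gives the bound $r$. Tables can be computed by trying all sets $S$.

It remains to treat $\sim_{\mathcal G,t}$. We show that in its definition it suffices to test graphs $K$ with at most $h$ interior vertices. Up to isomorphism there are at most $2^t(h+1)2^{\binom{t+h}{2}}\le2^{(t+h)^2}$ such graphs, so both remaining claims will follow.

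Suppose that $X\oplus K\notin\mathcal G$ and $X'\oplus K\in\mathcal G$, with $|K|$ minimum. Fix a copy of $H$ in $X\oplus K$, given by branch sets or by a subdivision, respectively. If $K$ has more than $h$ interior vertices, then one of them, say $v$, is neither a whole branch set nor a branch vertex. All edges at $v$ belong to $K$. We form a smaller graph $K^-$ as follows.

- If the copy avoids $v$, delete $v$.
- If $v$ lies in a larger branch set, contract $v$ into a neighbor in that set. The neighbor keeps its label, if it has one.
- If $v$ is a subdivision vertex with neighbors $u,w$ in the subdivision, delete $v$ and add the edge $uw$. This edge is not already in the subdivision, because $H$ is simple.

In each case $X\oplus K^-$ still contains $H$. On the other hand, $X'\oplus K^-$ is a minor, respectively a topological minor, of $X'\oplus K$, so it lies in $\mathcal G$. This contradicts the choice of $K$. ∎

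From now on, assume that $\sim$ is DP-friendly.

**Definition 4 (Excess).** The *excess* of $X\in\mathcal B_t\cap\mathcal G$ is
$$e(X):=\mu(X)-\min\{\mu(X'):X'\sim X\}.$$

The minimum exists because $\mu$ takes values in $\mathbb N$. Thus $e\ge0$, and every class contains a graph of excess $0$. Within a class, $e$ and $\mu$ differ by a constant.

**Lemma 2.** *Let $Z$ be a piece of $X\in\mathcal B_t\cap\mathcal G$. Then*
$$e(X[Z\leftarrow W])=e(X)-e(Z)+e(W)\qquad\text{for all }W\sim Z,\tag{2}$$
*and $e(Z)\le e(X)$.*

**Proof.** Equation (2) follows from (1), since $X[Z\leftarrow W]\sim X$ and $W\sim Z$. Now choose $W$ with $e(W)=0$. The left side of (2) is nonnegative, so $e(Z)\le e(X)$. ∎

### 3.3 Catalogues and the replacer

**Definition 5 (Catalogue).** A *catalogue* for $X\in\mathcal B_t\cap\mathcal G$ is a set $L\subseteq\mathcal F_t\cap\mathcal G$ of pairwise inequivalent graphs such that every $U\in L$ satisfies
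$$e(U)\le e(X)\qquad\text{and}\qquad |U|\le(2^{|L|}-1)\,t .$$

By Lemma 1, a catalogue has at most $r$ members, and so each member has at most $(2^r-1)t$ vertices.

Call a rooted tree decomposition *suitable* for $X$ if its bags have size at most $t$, each node has at most two children, and the root bag contains $\partial X$. The following procedure takes a graph $X\in\mathcal B_t\cap\mathcal G$ and a suitable decomposition $T$ with root bag $B$.

> **Procedure** $\mathrm{Shrink}(X,T)$
>
> 1. Set $X':=X$, $L:=\emptyset$, and $d:=0$.
> 2. For each child $y$ of the root, in turn:
>    - (a) Let $Z$ be the subgraph of $X'$ induced by the bags of $T_y$. Give it the boundary $V(Z)\cap B$, labeled in any way.
>    - (b) Compute $(L_y,W_y,m_y):=\mathrm{Shrink}(Z,T_y)$.
>    - (c) Set $X':=X'[Z\leftarrow W_y]$ and $d:=d+m_y-\mu(W_y)$. If $|L_y|>|L|$, set $L:=L_y$.
> 3. If no member of $L$ is equivalent to $X'$, add $X'$ to $L$. Return $(L,W,\mu(X')+d)$, where $W$ is the member of $L$ equivalent to $X'$.

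**Lemma 3.** *$\mathrm{Shrink}(X,T)$ returns a catalogue $L$ for $X$, a graph $W\in L$ with $W\sim X$, and the number $\mu(X)$.*

**Proof.** We use induction on the number of nodes of $T$. At a leaf, Step 2 is empty and the argument below applies as it stands.

Consider the graph $Z$ of Step 2(a). A vertex of $V(Z)\setminus B$ occurs only in bags of $T_y$, and $V(Z)\cap B$ lies in the bag of $y$. An earlier round of Step 2 neither deletes a vertex of $Z$ nor adds an edge at a vertex of $V(Z)\setminus B$. Hence $Z$ is a piece of $X'$, and $T_y$ is suitable for $Z$.

We claim that Step 2 maintains
$$X'\sim X,\qquad e(X')\le e(X),\qquad d=\mu(X)-\mu(X'),\qquad L\text{ is a catalogue for }X.\tag{3}$$
This holds after Step 1. In a round of Step 2, induction shows that $L_y$ is a catalogue for $Z$, that $W_y\in L_y$ is equivalent to $Z$, and that $m_y=\mu(Z)$. By Lemma 2 we have $e(Z)\le e(X')\le e(X)$, so $L_y$ is also a catalogue for $X$. By (1), the replacement preserves the class of $X'$ and subtracts $m_y-\mu(W_y)$ from $\mu(X')$. By (2), it does not increase $e(X')$, because $e(W_y)\le e(Z)$. This proves (3).

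After Step 2, the graph $X'$ consists of $X[B]$ with at most two graphs $W_y\in\mathcal F_t$ glued to subsets of $B$. Attaching their decompositions below a root bag $B$ shows that $X'\in\mathcal F_t$. Put $\ell=|L|$. Since $|L_y|\le\ell$ for each child $y$,
$$|X'|\le t+2(2^{\ell}-1)\,t=(2^{\ell+1}-1)\,t.\tag{4}$$
If Step 3 adds $X'$, then $L$ has $\ell+1$ members, and (3) and (4) show that it is still a catalogue for $X$. In either case $W\sim X'\sim X$ and $\mu(X')+d=\mu(X)$. ∎

*Running example.* Take $H=K_5$, so that all paths $P_n$ lie in one class of $\sim_{\mathcal G,t}$. Working up from the free end of a long path, the procedure collects $P_2$, $P_3$, and $P_4$. It then builds $P_5$, finds that $P_5\sim P_2$, and passes on $P_2$. The catalogue never grows again. We recover the usual rule that shortens a pendant path by three vertices and lowers $k$ by one. ◇

We can now prove the theorem. Running times refer to a word RAM. The protrusion is given as a boundaried graph, and the new instance is specified by $Y'$ and $k'$.

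**Theorem 1 (Garnero, Paul, Sau, and Thilikos [9]).** *Let $\mathcal G$ be the class of graphs excluding a fixed graph $H$ as a minor, or as a topological minor, and let $\Pi$ be a vertex-certifiable problem on $\mathcal G$. Let a $\Pi$-encoder $\mathcal E$, a function $g$, and an integer $t$ be given such that $\sim$ is DP-friendly. From an instance $(G,k)$ and a $t$-protrusion $Y$ of $G$, one can compute in time $O(|Y|)$ a graph $Y'\in\mathcal F_t$ and an integer $k'\le k$ such that:*

- *(i) $G':=G[Y\leftarrow Y']$ belongs to $\mathcal G$, and the vertices of $Y'$ induce a $t$-protrusion of $G'$;*
- *(ii) $(G,k)\in\Pi$ if and only if $(G',k')\in\Pi$; and*
- *(iii) $|Y'|\le(2^r-1)\,t$, where $r=2^t(g(t)+2)^s\,r_{\mathcal G,t}$.*

*The hidden constant depends only on $\mathcal E$, $g$, $t$, and $H$. In particular, $|Y'|$ is at most the bound $b(\mathcal E,g,t,\mathcal G)=2^{r+1}t$ of [9].*

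**Proof.** Since $Y\in\mathcal F_t$, making $\partial Y$ a clique leaves the treewidth at most $t-1$. Apply Proposition 1 to this graph, and root the decomposition at a bag containing $\partial Y$. Split each node with more than two children into a path of copies of itself. This gives a suitable decomposition $T$ of $Y$ with $O(|Y|)$ nodes. Compute
$$(L,Y',\mu(Y)):=\mathrm{Shrink}(Y,T)\qquad\text{and set}\qquad k':=k-\mu(Y)+\mu(Y').$$

*Correctness.* By Lemma 3, the graph $Y'$ belongs to a catalogue for $Y$, which gives (iii). Also $Y'\sim Y$ and $e(Y')\le e(Y)$, so $\mu(Y')\le\mu(Y)$ and $k'\le k$.

Now apply (1) to $G$, with empty boundary, and its piece $Y$. We get $G'\in\mathcal G$, $G'\sim G$, and $\mu(G')=\mu(G)+k'-k$. Hence either neither graph has a solution, or the optimum of $G'$ is the optimum of $G$ plus $k'-k$. This proves (ii). The subgraph of $G'$ induced by $V(Y')$ is $Y'$, possibly with more edges inside its boundary. It is therefore a piece in $\mathcal F_t$, which completes (i).

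*Running time.* There is one call per node of $T$, and large graphs need not be copied. Indeed, a call adds edges between existing vertices only inside its own bag. So the input of the call at a node $x$ is the subgraph of $Y$ induced by the bags of $T_x$, with some extra edges inside its boundary. We pass only $x$, the labeled boundary, and those edges.

The call stores only $X[B]$ with the graphs $W_y$ glued to it. It finds $X[B]$ in constant time, provided that we first orient the $(t-1)$-degenerate graph $Y$ with out-degrees below $t$, which takes linear time. Apart from its recursive calls, it then evaluates $\mu$ and $\sim$ a bounded number of times. By (4), it does so on graphs with at most $(2^{r+1}-1)t$ vertices. By Lemma 1, this takes constant time. ∎

The kernel bound of [9, Corollary 1] follows.

**Corollary 1.** *Under the hypotheses of Theorem 1, suppose that an instance $(G,k)$ is given with an $(\alpha k,t)$-protrusion decomposition. Then one can compute in polynomial time an equivalent instance $(G',k')$ with $G'\in\mathcal G$, $k'\le k$, and $|G'|\le\bigl(1+(2^r-1)t\bigr)\alpha k$.*

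**Proof.** A vertex shared by two protrusions of the decomposition has a neighbor outside each of them, so it lies in both boundaries. Hence replacing one protrusion changes another at most by adding edges inside its boundary, and it remains a $t$-protrusion. Apply Theorem 1 to each in turn. At most $|Y_0|+\ell\,(2^r-1)t$ vertices remain. ∎

Since the hypotheses are unchanged, Theorem 1 and Corollary 1 can be substituted for their counterparts in the applications of [9]. We do not revisit the problem-specific parts of those applications.

**Remark.** As in [9], the size bound is expressed through the true index $r_{\mathcal G,t}$. The algorithm uses no estimate of this index, so any valid one may be inserted, such as that of Lemma 1. We do not use the estimate $2^{t\log t}h^t2^{h^2}$ given in the arXiv version of [9], which fails for some excluded topological minors. For $H=K_{1,4}$, the class $\mathcal G$ consists of the graphs of maximum degree at most $3$. For even $t$ there are $2^{(3/2)t\log t-O(t)}$ cubic graphs on $t$ labeled boundary vertices [2]. Any two of them are distinguished by gluing an edge that belongs to only one.

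## 4 Further research

Lemmas 2 and 3 do not depend on how the tables are defined. They use only an equivalence relation and a nonnegative integer function $\mu$ satisfying (1). Finite index then bounds the output, and decidability makes the procedure effective. Two questions remain.

- Inequality (4) allows the size to double whenever a class is added. For which natural encoders does it grow more slowly? For Independent Set, Jansen and Wulms [11] show that planar representatives can require $\Omega(2^t/\sqrt{t})$ vertices, which is far below the general upper bound.
- A catalogue is computed from one bag and the catalogues of its children. Can catalogues take the place of the fixed representatives in the dynamic kernels of [3]?
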